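\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Non-degeneracy and bijectivity of solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ced\'o, Jespers and Verwimp proved that irretractable non-degenerate
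set-theoretic solutions of the Yang--Baxter equation are bijective, and
Jedli\v{c}ka and Pilitowska removed the irretractability assumption. We extend
this theorem in two directions. First, we show that its finite case holds for
arbitrary linear solutions: over any field, a finite dimensional solution whose
partial transpose is invertible is itself invertible. This fails in infinite
dimension. Second, we refine the theorem for sets of any cardinality and prove a
converse. If $(X,r)$ is left non-degenerate, then $r$ is injective whenever the
right actions are injective, and surjective whenever they are surjective. If all
left and right actions are surjective and $r$ is injective, then $(X,r)$ is
non-degenerate. Hence a solution is non-degenerate if and only if $r$ and the two
$1$-cocycles of its structure monoid are bijective. We also construct solutions in
which all left and right actions are injective but $r$ is not.
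\end{abstract}

\section{Introduction}

A linear solution of the Yang--Baxter equation (YBE) on a vector space $V$ over a
field $K$ is a linear map $R\colon V\otimes V\to V\otimes V$ such that
$$(R\otimes\id)(\id\otimes R)(R\otimes\id)=(\id\otimes R)(R\otimes\id)(\id\otimes R).$$
Following Drinfeld \cite{Dr}, one also considers set-theoretic solutions. These
are pairs $(X,r)$ consisting of a non-empty set $X$ and a map $r\colon X^2\to X^2$
such that $r_1r_2r_1=r_2r_1r_2$, where $r_1=r\times\id$ and $r_2=\id\times r$.
Neither $R$ nor $r$ is assumed to be bijective. We write
$r(x,y)=(\sigma_x(y),\gamma_y(x))$ and call the maps $\sigma_x$ and $\gamma_y$ the
left and the right actions. If all left (respectively right) actions are
bijective, then $(X,r)$ is called left (respectively right) non-degenerate, and it
is called non-degenerate if both conditions hold.

The theory of set-theoretic solutions was developed in \cite{ESS,GIV,LYZ,So} for
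solutions that are both bijective and non-degenerate. It was gradually understood
that these requirements are not independent. Rump \cite{Ru} proved that finite
involutive left non-degenerate solutions are non-degenerate, and Castelli, Catino
and Stefanelli \cite{CCS} extended this to finite bijective solutions. In the
other direction, Ced\'o, Jespers and Verwimp \cite[Theorem~4.5]{CJV} showed that a
non-degenerate solution is bijective provided it is irretractable, that is, the
map $x\mapsto\sigma_x$ is injective. They asked whether this proviso can be
omitted. Colazzo, Jespers, Van Antwerpen and Verwimp \cite[Theorem~3.1]{CJVV} did
so for finite $X$, and Jedli\v{c}ka and Pilitowska \cite{JP} proved that every
non-degenerate solution is bijective.

Non-degeneracy is also reflected in the structure monoid of $(X,r)$. In
\cite{CJV} two $1$-cocycles $\pi$ and $\pi'$ are constructed from this monoid to
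the left and right derived monoids. For finite $X$ they are both bijective exactly
when $(X,r)$ is non-degenerate, but for infinite $X$ this is false
\cite[Corollary~3.9 and Example~3.10]{CJV}.

For a linear solution $R$, the role of non-degeneracy is played by the
invertibility of a partial transpose $R^\sharp$ of $R$. This condition is known as
rigidity or skew-invertibility, and it underlies the construction of quantum
traces and of Hopf algebras from $R$. It is customarily imposed together with the
invertibility of $R$; see for example \cite{Is,LS,OP}. A theorem of Lyubashenko
\cite[Theorem~0.2]{LS} states that if $V$ is finite dimensional and both $R$ and
$R^\sharp$ are invertible, then so is $(R^{-1})^\sharp$.

In this paper we strengthen the results of \cite{CJV,JP} and of \cite{LS} just
quoted. In Section~2 we show that the kink map of a non-degenerate solution can be
defined as soon as the actions are surjective. In Section~3 we obtain the
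injectivity and the surjectivity of $r$ separately, each under a hypothesis weaker
than non-degeneracy (Theorem~\ref{halves}). We then prove that a solution with
surjective actions and with $r$ injective is non-degenerate. As a consequence, a
solution of any cardinality is non-degenerate if and only if $r$, $\pi$ and $\pi'$
are bijective (Theorem~\ref{characterization}). In Section~4 we show that
injectivity of all the actions does not by itself force $r$ to be injective. The
corresponding problem for surjectivity is left open (Question~\ref{open}). In
Section~5 we prove that every finite dimensional linear solution $R$ with
$R^\sharp$ invertible is invertible (Theorem~\ref{linear}), and that the
restriction on the dimension is necessary. Thus the bijectivity of finite
non-degenerate solutions is a special case of a statement about all matrix
solutions, and the invertibility of $R$ in Lyubashenko's theorem is a consequence
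of the other hypotheses.

\section{The kink map}

Let $(X,r)$ be a set-theoretic solution of the YBE. The first and the last
components of the equation $r_1r_2r_1=r_2r_1r_2$ say that
\begin{equation}\label{actions}
\sigma_x\sigma_y=\sigma_u\sigma_v\quad\text{and}\quad
\gamma_y\gamma_x=\gamma_v\gamma_u,\qquad\text{whenever } r(x,y)=(u,v).
\end{equation}
As in \cite{GIM}, we extend the actions to pairs by
$$\lambda_z(x,y)=(\sigma_z(x),\sigma_{\gamma_x(z)}(y)),\qquad
\rho_z(x,y)=(\gamma_{\sigma_y(z)}(x),\gamma_z(y)).$$
So $\lambda_z(x,y)$ consists of the first two components of $r_2r_1(z,x,y)$, and
$\rho_z(x,y)$ consists of the last two components of $r_1r_2(x,y,z)$. The YBE
therefore gives
\begin{equation}\label{commute}
r\lambda_z=\lambda_zr\quad\text{and}\quad r\rho_z=\rho_zr,
\end{equation}
for all $z\in X$. By \emph{applying} $\rho_z$ to an equality $r(x,y)=(u,v)$ we
mean passing to the equality $r(\rho_z(x,y))=\rho_z(u,v)$, and similarly for
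$\lambda_z$. The dual solution $(y,x)\mapsto(\gamma_y(x),\sigma_x(y))$
interchanges the left and the right actions, so each of our statements has a dual
one.

We say that $(X,r)$ \emph{has surjective actions} if all $\sigma_x$ and all
$\gamma_x$ are surjective, and that it \emph{has injective actions} if they are
all injective. For $x\in X$ put
$$H(x)=\{t\in X\mid \sigma_x(t)=x\}.$$
If $r(x,y)=(u,v)$ and $z\in H(y)$, then
$\sigma_u\sigma_v(z)=\sigma_x\sigma_y(z)=u$. Hence
\begin{equation}\label{transport}
\sigma_v(H(y))\subseteq H(u),\qquad\text{whenever } r(x,y)=(u,v).
\end{equation}

\begin{lemma}\label{partner}
Let $(X,r)$ be a set-theoretic solution of the YBE. If $r(y,z)=(y,w)$ and
$\sigma_w=\sigma_z$, then $w=\sigma_z\gamma_t(z)$ for every $t\in H(z)$.
\end{lemma}

\begin{proof}
We have $\sigma_w(t)=\sigma_z(t)=z$ and $\gamma_z(y)=w$. Applying $\rho_t$ to
$r(y,z)=(y,w)$ thus gives $r(w,\gamma_t(z))=(w,\gamma_t(w))$. Hence
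$w=\sigma_w\gamma_t(z)=\sigma_z\gamma_t(z)$.
\end{proof}

If $(X,r)$ has surjective actions, then one may cancel on the right in
(\ref{actions}). In this case
\begin{equation}\label{cancel}
r(x,y)=(u,y)\ \text{ implies }\ \sigma_u=\sigma_x,\qquad
r(x,y)=(x,v)\ \text{ implies }\ \gamma_v=\gamma_y.
\end{equation}

For bijective non-degenerate solutions, the map $\kappa$ below is, up to
conventions, the kink map used in knot theory \cite{Ne}. For non-degenerate
solutions, the equality of its two descriptions is one of the identities in
\cite[Section~3]{JP}. What we need is that $\kappa$ remains well defined when the
elements $t$ and $q$ are no longer unique.

\begin{proposition}\label{kink}
Let $(X,r)$ be a set-theoretic solution of the YBE with surjective actions. There
is a map $\kappa\colon X\to X$ such that
\begin{equation}\label{kappa}
\kappa(z)=\sigma_z\gamma_t(z)=\gamma_z\sigma_q(z),
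\end{equation}
for all $z,t,q\in X$ with $\sigma_z(t)=z=\gamma_z(q)$. Moreover, for all
$x,z\in X$,
$$\sigma_{\kappa(z)}=\sigma_z,\qquad \gamma_{\kappa(z)}=\gamma_z,\qquad
\kappa\sigma_x=\sigma_x\kappa.$$
\end{proposition}

\begin{proof}
Let $z\in X$. Elements $t$ and $q$ as in the statement exist by surjectivity. Put
$y=\sigma_q(z)$, so that $r(q,z)=(y,z)$. Applying $\rho_t$ we get
\begin{equation}\label{loop}
r(z,\gamma_t(z))=(\gamma_z(y),\gamma_t(z)).
\end{equation}
In particular, $\sigma_z\gamma_t(z)=\gamma_z\sigma_q(z)$. The left side does not
involve $q$ and the right side does not involve $t$. So this element depends only
on $z$, and we call it $\kappa(z)$.

By (\ref{loop}) and (\ref{cancel}), $\sigma_{\kappa(z)}=\sigma_z$. From
$r(q,z)=(y,z)$ and (\ref{cancel}) we get $\sigma_y=\sigma_q$, and therefore
\begin{equation}\label{loop2}
r(y,z)=(y,\kappa(z)).
\end{equation}
Again by (\ref{cancel}), $\gamma_{\kappa(z)}=\gamma_z$.

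Let $x\in X$ and choose $m\in X$ with $\gamma_y(m)=x$. Applying $\lambda_m$ to
(\ref{loop2}) we get
$$r(\sigma_m(y),\sigma_x(z))=(\sigma_m(y),\sigma_x\kappa(z)).$$
By (\ref{actions}) and the equalities already proved,
$$\sigma_{\sigma_x(z)}\sigma_{\gamma_z(x)}=\sigma_x\sigma_z
=\sigma_x\sigma_{\kappa(z)}=\sigma_{\sigma_x\kappa(z)}\sigma_{\gamma_z(x)}.$$
Hence $\sigma_{\sigma_x(z)}=\sigma_{\sigma_x\kappa(z)}$. Lemma~\ref{partner} and
(\ref{kappa}) now yield $\sigma_x\kappa(z)=\kappa\sigma_x(z)$.
\end{proof}

\section{Non-degenerate set-theoretic solutions}

In a non-degenerate solution the actions are both injective and surjective, and
each $H(x)$ has exactly one element. We first show that these properties split
into two groups, one giving the injectivity of $r$ and the other its surjectivity.
The proof of the first part goes through the injectivity of the diagonal map
$x\mapsto\sigma_x^{-1}(x)$, which for non-degenerate solutions was proved in
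\cite[Section~3]{CJVV}.

\begin{theorem}\label{halves}
Let $(X,r)$ be a set-theoretic solution of the YBE.
\begin{itemize}
\item[(i)] If $(X,r)$ has injective actions and every $H(x)$ has at least one
element, then $r$ is injective.
\item[(ii)] If $(X,r)$ has surjective actions and every $H(x)$ has at most one
element, then $r$ is surjective.
\end{itemize}
\end{theorem}

\begin{proof}
In both cases $H(x)$ has exactly one element, which we denote by $h(x)$.

(i) Let $y\in X$, $z=h(y)$ and $w=\gamma_z(y)$. Then $r(y,z)=(y,w)$, so
$\sigma_y\sigma_z=\sigma_y\sigma_w$ by (\ref{actions}). As $\sigma_y$ is
injective, $\sigma_w=\sigma_z$. Lemma~\ref{partner} gives
$$\gamma_z(y)=\sigma_z\gamma_{h(z)}(z).$$
Since $\gamma_z$ is injective, $y$ is determined by $z$. Thus $h$ is injective.

Suppose now that $r(x,y)=(u,v)$. By (\ref{transport}), $\sigma_v(h(y))=h(u)$.
Because $\sigma_v$ and $h$ are injective, $y$ is determined by $(u,v)$. Then $x$
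is determined by $\gamma_y(x)=v$.

(ii) Let $x\in X$, $t=h(x)$ and $w=\gamma_t(x)$. By Proposition~\ref{kink},
$$\sigma_{\kappa(x)}(w)=\sigma_x\gamma_t(x)=\kappa(x)\quad\text{and}\quad
\sigma_{\kappa(x)}(\kappa(t))=\sigma_x\kappa(t)=\kappa\sigma_x(t)=\kappa(x).$$
So $w$ and $\kappa(t)$ both belong to $H(\kappa(x))$, and hence they are equal.
Therefore $\sigma_w=\sigma_t$, that is,
\begin{equation}\label{straight}
\lambda_x(h(x),s)=(x,\sigma_{h(x)}(s)),\qquad\text{for all }x,s\in X.
\end{equation}

Now let $u,v\in X$ and put $t=h(u)$. Choose $z\in X$ with $\sigma_v(z)=t$. By
(\ref{loop2}) there is $y\in X$ with $h(y)=z$. Choose $x\in X$ with
$\gamma_y(x)=v$ and write $r(x,y)=(u',v)$. By (\ref{transport}),
$$h(u')=\sigma_v(z)=t=h(u).$$
Since the left actions are surjective, so is $\lambda_{u'}$. Choose
$(x_0,y_0)\in X^2$ with $\lambda_{u'}(x_0,y_0)=(x,y)$ and write
$r(x_0,y_0)=(t_0,s)$. By (\ref{commute}), $\lambda_{u'}(t_0,s)=(u',v)$. The first
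component of this equality shows that $t_0=h(u')=t$. By (\ref{straight}), the
second one shows that $\sigma_t(s)=v$. Using (\ref{commute}) and (\ref{straight})
once more, we conclude that
$$r(\lambda_u(x_0,y_0))=\lambda_u(t,s)=(u,\sigma_t(s))=(u,v).$$
Hence $r$ is surjective.
\end{proof}

\begin{corollary}\label{left}
Let $(X,r)$ be a left non-degenerate set-theoretic solution of the YBE. If all
$\gamma_x$ are injective, then $r$ is injective. If all $\gamma_x$ are surjective,
then $r$ is surjective.
\end{corollary}

The two statements together give the theorem of Jedli\v{c}ka and Pilitowska.
Neither hypothesis alone gives bijectivity, as is shown by the solutions
$r(x,y)=(y,g(x))$, where $g\colon X\to X$ is an arbitrary map.

Next we prove a converse. Recall from \cite{CJV} that the structure monoid and the
left derived monoid of $(X,r)$ are
\begin{align*}
M(X,r)&=\langle X\mid x\circ y=u\circ v \text{ whenever } r(x,y)=(u,v)\rangle,\\
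A(X,r)&=\langle X\mid x+u=u+\sigma_u(v) \text{ whenever } r(x,y)=(u,v)\rangle,
\end{align*}
and that the $1$-cocycle $\pi\colon M(X,r)\to A(X,r)$ is given by
$$\pi(x_1\circ\cdots\circ x_n)=x_1+\sigma_{x_1}(x_2)+\cdots+
\sigma_{x_1}\cdots\sigma_{x_{n-1}}(x_n).$$
The right derived monoid and the $1$-cocycle $\pi'$ are defined dually. By
\cite[Propositions~3.6 and~3.7]{CJV}, $\pi$ is surjective if and only if all
$\sigma_x$ are surjective, and $\pi$ is injective if all $\sigma_x$ are injective.
The same holds for $\pi'$ and the maps $\gamma_x$.

\begin{theorem}\label{characterization}
For a set-theoretic solution $(X,r)$ of the YBE, of any cardinality, the following
conditions are equivalent.
\begin{itemize}
\item[(a)] $(X,r)$ is non-degenerate.
\item[(b)] The maps $r$, $\pi$ and $\pi'$ are bijective.
\item[(c)] $(X,r)$ has surjective actions and $r$ is injective.
\end{itemize}
\end{theorem}

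\begin{proof}
Corollary~\ref{left} and the results just quoted show that (a) implies (b) and
that (b) implies (c). Assume (c). We claim that, for $p,q,v,v'\in X$,
\begin{equation}\label{claim}
r(q,v)=(p,v)\ \text{ and }\ r(q,v')=(p,v')\quad\text{imply}\quad v=v'.
\end{equation}
Indeed, choose $g\in X$ with $\sigma_v(g)=v'$ and put $e=\gamma_g(v)$. Since
$\gamma_{v'}(q)=v'$ and $\sigma_q(v')=p$, formula (\ref{kappa}) gives
$\gamma_{v'}(p)=\kappa(v')$. Applying $\rho_g$ to $r(q,v)=(p,v)$ we therefore
obtain
$$r(v',e)=(\kappa(v'),e).$$
On the other hand, by Proposition~\ref{kink},
$$r(v,\kappa(g))=(\kappa\sigma_v(g),\gamma_g(v))=(\kappa(v'),e).$$
As $r$ is injective, $v=v'$. This proves (\ref{claim}).

Suppose that $\sigma_x(y)=\sigma_x(y')$, and write $r(x,y)=(u,v)$ and
$r(x,y')=(u,v')$. Choose $m\in X$ with $\gamma_x(m)=x$ and write $r(m,x)=(n,x)$.
Applying $\rho_y$ and $\rho_{y'}$ to the last equality we get
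$$r(\gamma_u(m),v)=(\gamma_u(n),v)\quad\text{and}\quad
r(\gamma_u(m),v')=(\gamma_u(n),v').$$
By (\ref{claim}), $v=v'$. Hence $r(x,y)=r(x,y')$, and so $y=y'$. Thus all
$\sigma_x$ are bijective. The dual solution also satisfies (c), so all $\gamma_x$
are bijective as well.
\end{proof}

The condition on $r$ cannot be removed from (b), by \cite[Example~3.10]{CJV}. The
following example, which encodes the simplicial identities, shows that the theorem
has no one-sided version: bijectivity of $r$ and $\pi$ does not imply left
non-degeneracy.

\begin{example}
Let $X$ be the set of non-negative integers and put
$$r(i,j)=\begin{cases}(j,i+1)&\text{if } j\leq i,\\ (j-1,i)&\text{if } j>i.\end{cases}$$
Then $\gamma_j$ is the increasing injection with image $X\setminus\{j\}$. If
$r(i,j)=(u,v)$, then $\gamma_j(i)=v$ and $\gamma_v(u)=j$. Hence
$\gamma_j\gamma_i=\gamma_v\gamma_u$, since both are increasing injections with
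image $X\setminus\{j,v\}$. It follows that the injective map
$(i,j,k)\mapsto(\gamma_k\gamma_j(i),\gamma_k(j),k)$ transforms $r_1$ and $r_2$
into the transpositions of adjacent coordinates. So $(X,r)$ is a solution and
$r^2=\id$. In particular, $A(X,r)$ is the free abelian monoid on $X$.

Write an element of $M(X,r)$ as $i_1\circ\cdots\circ i_n$, with the sum of the
integers $i_k$ as small as possible. Then $i_1\geq\cdots\geq i_n$, and $\pi$ sends
this element to the formal sum of the generators $i_1,\dots,i_n$. Thus $\pi$ is
bijective. However, $\sigma_i(i)=\sigma_i(i+1)$ for every $i$.
\end{example}

\section{Solutions with injective actions}

In view of Theorem~\ref{halves}, one may expect that $r$ is injective whenever all
the actions are. In this section we show that this is false. We start from a
solution in which the actions can be undone but $H(x)$ is always empty, and we
modify it on a sparse set of pairs.

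Let $Y=\Q\setminus\Z$. For a finite subset $F$ of $Y$, let $f_F\colon\Q\to\Q$ be
the unique increasing bijection that maps $\Z$ onto $\Z\cup F$, is affine on each
interval $[n,n+1]$ with $n\in\Z$, and fixes all sufficiently negative numbers. We
write $f_a$ for $f_{\{a\}}$. For finite $F,G\subseteq Y$ we have
\begin{equation}\label{cuts}
f_Ff_G=f_{F\cup f_F(G)}.
\end{equation}
Indeed, $f_G$ maps each $[n,n+1]$ into some $[k,k+1]$, so the left side has the
properties that define the right side.

\begin{lemma}\label{cutlemma}
Let $a,b\in Y$ and $c=f_a(b)$. Then $c\in Y\setminus\{a\}$, the element
$d=f_c^{-1}(a)$ belongs to $Y$, and $f_af_b=f_cf_d$. Furthermore, $a$ is
determined by $b$ and $d$.
\end{lemma}

\begin{proof}
As $b\notin\Z$, we have $c\notin f_a(\Z)=\Z\cup\{a\}$. Hence $a\notin f_c(\Z)$,
and so $d\in Y$. By (\ref{cuts}), both $f_af_b$ and $f_cf_d$ are equal to
$g=f_{\{a,c\}}$.

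Write $b=i-1+\beta$ and $d=j-1+\delta$, with $i,j\in\Z$ and $0<\beta,\delta<1$.
The map $f_b$ sends $i-1,i,i+1$ to $i-1,b,i$, and $f_a$ is affine on $[i-1,i]$.
Using this, and the same argument for $f_cf_d$, we get
\begin{align*}
c=g(i)&=(1-\beta)g(i-1)+\beta g(i+1),\\
a=g(j)&=(1-\delta)g(j-1)+\delta g(j+1).
\end{align*}
In particular $i\neq j$. The restriction of $g$ to $\Z\setminus\{i,j\}$ is the
increasing bijection onto $\Z$ that fixes the sufficiently negative integers, so it
depends only on $i$ and $j$. The displayed equations thus form a linear system in
$g(i)$ and $g(j)$ that depends only on $b$ and $d$. Its determinant is
$1-\beta(1-\delta)$ if $j=i+1$, it is $1-(1-\beta)\delta$ if $j=i-1$, and it is
$1$ otherwise. In each case it is non-zero, and so $a=g(j)$ is determined.
\end{proof}

Let $B$ be an abelian group and let $X=Y\times\Q\times B$. With $c$ and $d$ as in
the lemma, define
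$$r\big((a,p,\varepsilon),(b,q,\eta)\big)=
\big((c,f_a(q),\eta'),(d,f_c^{-1}(p),\varepsilon')\big),$$
where
\begin{equation}\label{labels}
(\eta',\varepsilon')=
\begin{cases}(\varepsilon+\eta,\varepsilon-\eta)&\text{if } p=c\text{ and } f_a(q)=a,\\
(\eta,\varepsilon)&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{counter}
The pair $(X,r)$ is a set-theoretic solution of the YBE with injective actions.
The map $r$ is injective if and only if $B$ has no element of order $2$, and it is
surjective if and only if $2B=B$.
\end{theorem}

\begin{proof}
Let $\widetilde X=\Q\times\Q\times B$. We call $(a,p)$ the \emph{type} of
$(a,p,\varepsilon)\in\widetilde X$, and we say that two types $(a,p)$ and $(b,q)$
are \emph{matched} if $p=b$ and $q=a$. Define
$s\colon\widetilde X^2\to\widetilde X^2$ by
$$s\big((a,p,\varepsilon),(b,q,\eta)\big)=
\begin{cases}\big((b,q,\varepsilon+\eta),(a,p,\varepsilon-\eta)\big)&\text{if the types are matched},\\
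\big((b,q,\eta),(a,p,\varepsilon)\big)&\text{otherwise.}\end{cases}$$
Let $J\colon X^3\to\widetilde X^3$ be the map that replaces the $k$-th component
$(a_k,p_k,\varepsilon_k)$ of a triple by $(g_k(a_k),g_k(p_k),\varepsilon_k)$, where
$g_1=\id$, $g_2=f_{a_1}$ and $g_3=f_{a_1}f_{a_2}$. This map is injective. The
equalities $f_c(d)=a$ and $f_cf_d=f_af_b$ show that $Jr_1=s_1J$ and $Jr_2=s_2J$.
So it suffices to prove that $s_1s_2s_1$ and $s_2s_1s_2$ agree on the image of
$J$.

The numbers $g_1(a_1)$, $g_2(a_2)$, $g_3(a_3)$ are distinct, because $g_k(\Z)$
contains $g_l(a_l)$ for $l<k$ but does not contain $g_k(a_k)$. Hence the three
types in a triple from the image of $J$ are distinct. A type is matched with only
one type, so at most one of the three pairs of these types is matched. Each of
$s_1s_2s_1$ and $s_2s_1s_2$ reverses the order of the three types and interchanges
every pair of them exactly once. The elements of $B$ are carried along with their
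types, except at the interchange of the matched pair, if there is one. There they
are changed in the same way on both sides. This proves that $(X,r)$ is a solution.

Let $x=(a,p,\varepsilon)$ and $y=(b,q,\eta)$. From $x$ and $\sigma_x(y)$ one
recovers $b$ and $q$, because $f_a$ is injective. One then knows which case of
(\ref{labels}) applies, and recovers $\eta$. From $y$ and $\gamma_y(x)$ one
recovers $a$ by Lemma~\ref{cutlemma}, then $c$ and $p$, and finally
$\varepsilon$. So the actions are injective.

The map induced by $r$ on $(Y\times\Q)^2$ is an involution, and the first case of
(\ref{labels}) does occur, namely for $p=c$ and $q=f_a^{-1}(a)$. Therefore $r$ is
injective (respectively surjective) if and only if the endomorphism
$(\varepsilon,\eta)\mapsto(\varepsilon+\eta,\varepsilon-\eta)$ of $B^2$ is. The
kernel of this endomorphism is $\{(\varepsilon,\varepsilon)\mid 2\varepsilon=0\}$,
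and its image consists of the pairs whose sum lies in $2B$. The result follows.
\end{proof}

For $B=\Z/2\Z$ the map $r$ is neither injective nor surjective. For $B=\Q/\Z$ it
is surjective but not injective. So the hypothesis on $H(x)$ in
Theorem~\ref{halves}(i) cannot be omitted, even for surjective $r$. For $B=0$ we
get a bijective solution with injective actions in which $x\notin\sigma_x(X)$ for
every $x$. So Theorem~\ref{characterization} becomes false if the words
``injective'' and ``surjective'' are interchanged in (c).

We have not been able to decide whether the hypothesis on $H(x)$ is needed in
Theorem~\ref{halves}(ii).

\begin{question}\label{open}
Is $r$ surjective for every solution $(X,r)$ with surjective actions?
\end{question}

By Corollary~\ref{left}, its dual and Theorem~\ref{characterization}, the answer
is positive if all left actions are injective, if all right actions are injective,
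or if $r$ is injective.

\section{Non-degenerate linear solutions}

Let $V$ be a vector space over an arbitrary field $K$, with a finite basis
$\{e_x\mid x\in X\}$. For $R\in\End(V\otimes V)$ define
$R^\sharp\in\End(V\otimes V)$ by
$$R(e_x\otimes e_y)=\sum_{u,v}R_{xy}^{uv}\,e_u\otimes e_v,\qquad
R^\sharp(e_x\otimes e_u)=\sum_{v,y}R_{xy}^{uv}\,e_v\otimes e_y.$$
Up to transposition and the order of the tensor factors, this is the matrix
denoted by the same symbol in \cite{LS}.

\begin{definition}
A linear solution $R$ of the YBE is \emph{non-degenerate} (or rigid, or
skew-invertible) if $R^\sharp$ is bijective.
\end{definition}

This extends the set-theoretic notion. Indeed, if $R$ is the linearization of a
finite solution $(X,r)$, then the matrix of $R^\sharp$ is a sum of $|X|^2$ matrix
units, the one attached to $(x,y)$ lying in column $(x,\sigma_x(y))$ and in row
$(\gamma_y(x),y)$. Such a matrix is invertible if and only if every column and
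every row is used, that is, if and only if all $\sigma_x$ and all $\gamma_y$ are
bijective.

Put $E=\End(V)$ and let $\tau$ be the flip of $V\otimes V$. Write
$$\cR=\tau R=\sum_i a_i\otimes b_i\in E\otimes E.$$
In the usual leg notation, the YBE for $R$ is equivalent to
\begin{equation}\label{qybe}
\cR_{12}\cR_{13}\cR_{23}=\cR_{23}\cR_{13}\cR_{12}.
\end{equation}
We denote by $*$ the product of $E\otimes E^{op}$, so that
$(a\otimes b)*(c\otimes d)=ac\otimes db$. Juxtaposition always denotes composition.
Transposing the second factor gives an algebra isomorphism
$E\otimes E^{op}\to\End(V\otimes V)$ that sends $\cR$ to $R^\sharp$. So $R$ is
non-degenerate if and only if $\cR$ has an inverse $\cT=\sum_j c_j\otimes d_j$ with
respect to $*$, that is,
\begin{equation}\label{skew}
\sum_{i,j}a_ic_j\otimes d_jb_i=1\otimes1=\sum_{i,j}c_ja_i\otimes b_id_j.
\end{equation}
In this case we put
$$U=\sum_j c_jd_j\in E.$$
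This is one of the two operators that define the quantum traces of $R$. For
invertible $R$, identities of the following kind are standard and are usually
written in terms of $R^{-1}$; see \cite[Section~3.2]{OP}. We need a derivation that
does not use $R^{-1}$.

\begin{lemma}\label{identities}
If $R$ is a non-degenerate linear solution of the YBE on $V$, then
$$\sum_i a_iUb_i=1\qquad\text{and}\qquad \cR\,(1\otimes U)\,\cT=1\otimes U.$$
\end{lemma}

\begin{proof}
The first identity is obtained by multiplying together the two tensor factors in
the first equality of (\ref{skew}).

Let $*$ also denote the product of $E\otimes E\otimes E^{op}$. In this algebra
(\ref{qybe}) reads
$$\cR_{12}*\cR_{23}*\cR_{13}=\cR_{13}*\cR_{23}*\cR_{12},$$
and $\cT_{13}$, $\cT_{23}$ are the inverses of $\cR_{13}$, $\cR_{23}$. Multiplying
by $\cT_{23}*\cT_{13}$ on the left and by $\cT_{13}*\cT_{23}$ on the right, we get
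$\cT_{23}*\cT_{13}*\cR_{12}=\cR_{12}*\cT_{13}*\cT_{23}$. Explicitly,
$$\sum_{i,j,k}c_ja_i\otimes c_kb_i\otimes d_jd_k
=\sum_{i,j,k}a_ic_j\otimes b_ic_k\otimes d_kd_j.$$
The linear map $a\otimes b\otimes c\mapsto a\otimes bc$ transforms this equality
into
$$\sum_k(1\otimes c_k)\Big(\sum_{i,j}c_ja_i\otimes b_id_j\Big)(1\otimes d_k)
=\sum_{i,j}a_ic_j\otimes b_iUd_j.$$
The left side is $1\otimes U$, by the second equality of (\ref{skew}). The right
side is $\cR(1\otimes U)\cT$.
\end{proof}

It remains to show that $U$ is invertible. For invertible $R$ this is done in the
proof of \cite[Theorem~0.2]{LS}, by showing that a null space is invariant. We use
the same idea. To compensate for the missing inverse, we first show that $\cR$ is
invertible on $V\otimes\im(U)$.

\begin{theorem}\label{linear}
Let $R$ be a non-degenerate linear solution of the YBE on a finite dimensional
vector space over any field. Then $R$ is bijective, and $R^{-1}$ is
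non-degenerate.
\end{theorem}

\begin{proof}
Let $W=\im(U)$ and $N=\ker(U)$. By the second identity of Lemma~\ref{identities},
$$V\otimes W=\im(1\otimes U)\subseteq\cR(V\otimes W).$$
Comparing dimensions, we see that $\cR$ is injective on $V\otimes W$.

Let $\xi\in V\otimes N$. The element $(1\otimes U)\cT(\xi)$ belongs to
$V\otimes W$, and its image under $\cR$ is $(1\otimes U)(\xi)=0$. Hence
$(1\otimes U)\cT(\xi)=0$. In other words, $\sum_jc_j\otimes Ud_j$ vanishes on
$V\otimes N$. We may take the $c_j$ linearly independent, and it then follows that
all $d_j$ belong to the subalgebra
$$P=\{e\in E\mid e(N)\subseteq N\}.$$
So $\cT$ lies in the unital subalgebra $E\otimes P^{op}$ of $E\otimes E^{op}$. In a
finite dimensional algebra the inverse of an element is a polynomial in that
element. Therefore $\cR$ also lies in $E\otimes P^{op}$, and we may take all $b_i$
in $P$. For $n\in N$, the first identity of Lemma~\ref{identities} now gives
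$$n=\sum_ia_iUb_i(n)=0.$$
Thus $U$ is bijective. By the second identity of the lemma, $\cR$ is bijective and
$$\cR^{-1}=(1\otimes U)\,\cT\,(1\otimes U^{-1}).$$
So $R=\tau\cR$ is bijective.

The map $a\otimes b\mapsto a\otimes UbU^{-1}$ is an automorphism of
$E\otimes E^{op}$. Hence $\cR^{-1}$ is invertible with respect to $*$. The map
$a\otimes b\mapsto b\otimes a$ is an anti-automorphism of $E\otimes E^{op}$, and it
sends $\cR^{-1}$ to $\tau\cR^{-1}\tau=\tau R^{-1}$. So $R^{-1}$ is non-degenerate.
\end{proof}

\begin{remark}
The first assertion of the theorem also holds for solutions on free modules of
finite rank over any commutative ring. Indeed, if $\det(R^\sharp)$ is a unit, then
by the theorem $\det(R)$ is non-zero modulo every maximal ideal.
\end{remark}

The theorem of Jedli\v{c}ka and Pilitowska holds for infinite sets, so it is
natural to ask whether Theorem~\ref{linear} holds for infinite bases. It does not,
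even if $R^\sharp$ is a direct sum of finite invertible matrices.

\begin{example}
Let $V=K[t]$, with basis $e_n=t^n$ for $n\geq0$, and let
$$R(e_m\otimes e_n)=e_n\otimes e_m+e_{n+1}\otimes e_{m+1}.$$
Then $\cR=\tau R$ is multiplication by $1+t\otimes t$ in the commutative algebra
$K[t]\otimes K[t]$. So (\ref{qybe}) holds, and $R$ is a solution that is not
surjective. On the other hand, with $e_{-1}=0$,
$$R^\sharp(e_m\otimes e_n)=e_m\otimes e_n+e_{m+1}\otimes e_{n-1}.$$
Thus $R^\sharp$ preserves the total degree $m+n$ and is unipotent on each of the
finite dimensional homogeneous components. In particular, it is bijective.
\end{example}

\end{document}
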